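\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Online Square-into-Square Packing without Buffers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fekete and Hoffmann showed that every sequence of squares of total area at
most $11/32$ can be packed online into a unit square. Their proof, like
Brubach's later proof of the bound $3/8$, relies on buffer regions and on a
case analysis of collisions between size classes. We give a proof that needs
neither. Squares of side greater than $1/4$ are placed greedily from the
right, and all others from the left, the smallest being collected in columns.
The column widths are chosen so that the losses from unfinished columns form
a telescoping sum. A single inequality then shows that the two sides never
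overlap. A small change to the greedy rules also yields a short proof of the
bound $3/8$.
\end{abstract}

\section{Introduction}
The simplest certificate that a family of objects fits into a container is a
bound on its total area. For squares in a unit square, Moon and
Moser~\cite{mm} found the best such bound, namely $1/2$. Their method starts
by sorting the squares.

In the \emph{online} problem, sorting is impossible. The squares arrive one
at a time, and each must be given its final position before the next one is
revealed. All squares have to lie in $U=[0,1]^2$, with sides parallel to
those of $U$ and with pairwise disjoint interiors. Let $\delta$ be the
supremum of the numbers $A$ for which some online algorithm packs every
sequence of total area at most $A$. The main theorem of Fekete and
Hoffmann~\cite{fh} provides such an algorithm for $A=11/32$, so that
$\delta\ge 11/32$. Its proof takes more than a dozen lemmas, followed by an
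examination of all the ways in which squares of different sizes can collide.

\subsection{Our Results}
We prove the bound $11/32$ under the same hypotheses
(Theorem~\ref{thm:main}), replacing the Recursive Shelf Algorithm
of~\cite{fh} by a deterministic algorithm with three rules. The proof consists
of two short lemmas and one addition, and it uses no outside results. No
space is reserved in advance, and squares of side greater than $1/2$ need no
rule of their own.

The simplicity does not depend on settling for the constant $11/32$: in a
separate section, which is not needed for the main proof, we obtain Brubach's
bound $3/8$ from the same columns (Theorem~\ref{thm:38}). We do not reach the
best known bound of $2/5$.

\subsection{Related Work}

\paragraph{Online Packing of Squares into a Square.}
Recursive subdivision into rectangles of aspect ratio $\sqrt2$ gave
$\delta\ge5/16$ (Januszewski and Lassak~\cite{jl}) and $\delta\ge1/3$ (Han,
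Iwama and Zhang~\cite{hiz}). After the bound $11/32$ of~\cite{fh}, Brubach
obtained $3/8$ in a preprint~\cite{b1} and $2/5$ in its conference
version~\cite{b2}. The preprint is the work closest to ours, and it contains
the simplest earlier proof of $\delta\ge11/32$ that we know. It reserves a
buffer shelf for each size class below $1/4$, fills the container in phases,
and needs separate lemmas for the different combinations of sizes that can
occur in the input.

\paragraph{Shelf Packing.}
Keeping one open shelf per size class goes back to Baker and
Schwarz~\cite{bs}. From~\cite{fh} we take the idea of standing shelves for
very small squares upright in lanes of height $1/4$. We also take from there
the idea, credited to Moon and Moser, of charging the gap at the end of a
shelf to the square that failed to fit. Brubach~\cite{b1} refines the size
classes so that every closed vertical shelf is credited with half its area.
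His general condition for a class with sides between $s$ and $t$ amounts to
$t\le 2s-8s^2$. He works with the ratios $s/t=0.71$, $0.65$ and $0.58$, the
first by a separate argument, and pays for open shelves from his buffers. The
new step here is to impose \emph{equality} in this condition, along a doubly
infinite sequence of classes. The deficits of the open shelves then
telescope, and their sum is small enough that no buffers are needed.

\paragraph{Packing from Two Sides.}
Brubach also places small and medium squares from opposite sides, and he puts
a small square into the shorter of two lanes. For circles, Fekete, von
H\"oveling and Scheffer~\cite{fhs} use two-sided lanes and account for all
open vertical shelves by one additive term.

\paragraph{Scheduling and Strip Packing.}
Lemma~\ref{lem:rows} is Graham's list-scheduling argument~\cite{g}, with the
last piece contributing its area. A similar quadratic estimate appears in
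Rasmussen's recent work on packing squares into a strip with
gravity~\cite{r}. Applied to $U$, his height bound guarantees an area of
$0.330\ldots$, which is less than $11/32$.

\section{Packing into a Fixed Container}\label{sec:main}
We aim at density $1/2$ in the used part of $U$, so that squares of total
area $A$ would consume a width of $2A$. There are two obstacles.
\begin{itemize}
\item Very small squares are collected in columns, and the last column of
each size class may stay almost empty. All these columns together cost an
extra width of at most $1/16$.
\item The packing grows from the left and from the right, and both fronts are
uneven. Each front costs an extra width of at most $1/8$.
\end{itemize}
This leaves a width of $11/16$, which is twice $11/32$.
Section~\ref{sec:alg} states the algorithm, Sections~\ref{sec:columns}
and~\ref{sec:rows} bound the two losses, and Section~\ref{sec:combined} adds
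them up. Squares are never moved, so it suffices to analyze finite sequences:
an infinite sequence is packed correctly if all its prefixes are.

\subsection{Algorithm Overview}\label{sec:alg}
A square of side $x>0$ is \emph{tiny} if $x<1/8$, \emph{small} if
$1/8\le x\le1/4$, and \emph{big} if $x>1/4$. Let
\[
  s_k=\frac{1-2^{-2^k}}{8}\qquad(k\in\mathbb Z).
\]
This sequence is increasing, with limit $0$ as $k\to-\infty$ and limit $1/8$
as $k\to\infty$. Hence the intervals $[s_k,s_{k+1})$ partition $(0,1/8)$. A
tiny square has \emph{class} $k$ if its side lies in $[s_k,s_{k+1})$. From
$1-8s_{k+1}=(1-8s_k)^2$ we get
\begin{equation}\label{eq:rec}
  s_{k+1}=2s_k-8s_k^2 .
\end{equation}
A \emph{column} of class $k$ is a rectangle of width $s_{k+1}$ and height
$1/4$. Columns and small squares are called \emph{narrow pieces}. A
\emph{piece} is a narrow piece or a big square.

Divide $U$ into four horizontal \emph{lanes} of height $1/4$. The algorithm
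applies the following rules, with ties broken in any fixed way; see
Fig.~\ref{fig:packing}.
\begin{enumerate}
\item A tiny square is stacked on top of the squares in the newest column of
its class. If there is no such column, or if the stack would become higher
than $1/4$, we create a new column of that class, place it by Rule~2, and put
the square at its bottom.
\item Narrow pieces form four rows, one in each lane, that grow without gaps
from the left side of $U$. A new narrow piece is appended to a shortest of
these four rows.
\item Big squares form two rows, one along the bottom edge and one along the
top edge of $U$, that grow without gaps from the right side of $U$. A new big
square is appended to a shortest of these two rows.
\end{enumerate}
Rules 2 and 3 ignore each other and never test whether a piece fits. We will
show that it always does.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=5.6cm,y=5.6cm]
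  \draw[gray] (0,0.25)--(1,0.25) (0,0.5)--(1,0.5) (0,0.75)--(1,0.75);
  \filldraw[fill=black!8]
    (0,0.25) rectangle (0.09375,0.5)
    (0.09375,0.25) rectangle (0.1875,0.5);
  \filldraw[fill=black!35]
    (0,0) rectangle (0.15,0.15)
    (0,0.25) rectangle (0.08,0.33)
    (0,0.33) rectangle (0.07,0.40)
    (0,0.40) rectangle (0.065,0.465)
    (0.09375,0.25) rectangle (0.16875,0.325)
    (0,0.5) rectangle (0.14,0.64)
    (0,0.75) rectangle (0.13,0.88)
    (0.13,0.75) rectangle (0.30,0.92)
    (0.73,0) rectangle (1,0.27)
    (0.47,0) rectangle (0.73,0.26)
    (0.70,0.70) rectangle (1,1);
  \draw[dashed] (0.30,0)--(0.30,1) (0.47,0)--(0.47,1);
  \draw[thick] (0,0) rectangle (1,1);
  \draw[<->] (0,-0.04)--(0.30,-0.04) node[midway,below] {$L$};
  \draw[<->] (0.47,-0.04)--(1,-0.04) node[midway,below] {$R$};
\end{tikzpicture}
\caption{Four rows of narrow pieces grow from the left, and two rows of big
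squares from the right. Columns are light gray.}
\label{fig:packing}
\end{figure}

For the analysis, the \emph{weight} of a small or big square is its area, and
the weight of a column of width $t$ is half its area, that is, $t/8$.

\subsection{Packing Tiny Squares}\label{sec:columns}
The tiny squares pay for the weight of their columns, up to a constant.

\begin{lemma}\label{lem:columns}
The total weight of the columns exceeds the total area of the tiny squares by
at most $1/32$.
\end{lemma}

\begin{proof}
Fix a class $[s,t)=[s_k,s_{k+1})$ that has $n\ge1$ columns, numbered in order
of creation. By~\eqref{eq:rec},
\begin{equation}\label{eq:ids}
  s\Bigl(\frac14-s\Bigr)=\frac t8
  \qquad\text{and}\qquad
  \frac t8-s^2=\frac{t-s}{4}.
\end{equation}
Let $h_j$ be the height of the stack in column $j$, and let $x_j$ be the side
of its bottom square. Then $h_n\ge s$, and Rule~1 gives $h_j+x_{j+1}>1/4$ for
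$j<n$.

We use $x^2\ge sx+s(x-s)$, which is $(x-s)^2\ge0$, for the bottom squares of
columns $2,\dots,n$, and $x^2\ge sx$ for all other squares of the class. Thus
the area of the class is at least
\[
  sh_n+\sum_{j=1}^{n-1}s\,(h_j+x_{j+1}-s)
  \;\ge\; s^2+(n-1)\,s\Bigl(\frac14-s\Bigr)
  \;=\; n\,\frac t8-\frac{t-s}{4},
\]
where the equality follows from~\eqref{eq:ids}. The columns of the class weigh
$nt/8$, so the excess is at most a quarter of the length of $[s,t)$. These
intervals are disjoint and lie in $(0,1/8)$, so the total excess is at most
$\frac14\cdot\frac18$.
\end{proof}

\subsection{Packing Rows}\label{sec:rows}
One estimate covers both Rule~2 and Rule~3.

\begin{lemma}\label{lem:rows}
Suppose that pieces of total weight $W$ are appended one by one to $m$
initially empty rows, each to a currently shortest row. If every piece of
width $x$ weighs at least $\max\{x^2,\,x/(2m)\}$, then every row has length at
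most $2W+1/8$.
\end{lemma}

\begin{proof}
Consider a nonempty row of length $\ell$ whose last piece has width $x$. When
this piece arrived, all $m$ rows had length at least $\ell-x$. The earlier
pieces therefore weigh at least $m(\ell-x)/(2m)$, and
\[
  W\;\ge\;\frac{\ell-x}{2}+x^2
   \;=\;\frac\ell2-\frac1{16}+\Bigl(x-\frac14\Bigr)^2
   \;\ge\;\frac\ell2-\frac1{16}. \qedhere
\]
\end{proof}

\subsection{Combined Analysis}\label{sec:combined}

\begin{theorem}\label{thm:main}
Every sequence of squares of total area at most $11/32$ is packed online into
the unit square by Rules 1--3.
\end{theorem}

\begin{proof}
Let $W_N$ be the total weight of the narrow pieces, and $W_B$ that of the big
squares. By Lemma~\ref{lem:columns}, $W_N+W_B\le 11/32+1/32=3/8$.

A small square of side $x$ weighs $x^2\ge x/8$, and a column of width $x$
weighs $x/8\ge x^2$. Hence Lemma~\ref{lem:rows} applies to the narrow pieces
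with $m=4$. A big square of side $x$ weighs $x^2\ge x/4$, so the lemma applies
to the big squares with $m=2$. If $L$ and $R$ are the greatest lengths of a
row on the left and on the right, respectively, then
\[
  L+R\;\le\;\Bigl(2W_N+\frac18\Bigr)+\Bigl(2W_B+\frac18\Bigr)
     \;\le\;2\cdot\frac38+\frac14\;=\;1 .
\]
The narrow pieces lie in $[0,L]\times[0,1]$ and the big squares lie in
$[1-R,1]\times[0,1]$. So all pieces lie in $U$, and no narrow piece overlaps a
big square.

By construction, narrow pieces do not overlap each other, and each column
contains its tiny squares without overlap. Finally, two big squares of sides
$x$ and $y$ could overlap only if they lay along opposite edges and $x+y>1$.
This would give $x^2+y^2>1/2$, which exceeds the total area.
\end{proof}

\section{Packing a Total Area of $3/8$}\label{sec:38}
The bound improves if the two sides take notice of each other. Call a big
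square \emph{medium} if its side is at most $1/2$, and \emph{large} otherwise.
A sequence of total area at most $3/8$ that contains a large square contains
at most one other big square, which is medium.

The \emph{load} of a lane is the length of its row of narrow pieces plus a
length reserved at its right end, initially $0$. The lower and upper
\emph{halves} of $U$ consist of two lanes each, and the load of a half is the
larger of their two loads. We keep Rule~1, the six rows and the weights, but
select rows as follows.
\begin{itemize}
\item A narrow piece goes to a lane of least load.
\item As long as no large square has arrived, a medium square goes to the row
of big squares in a half of least load. Its side is added to the reserved
length of both lanes of that half.
\item A large square of side $z$ goes to a right corner of $U$ that holds no
medium square, and all four reserved lengths are set to $z$. A later medium
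square goes to the other right corner and changes no load.
\end{itemize}
Note that the two lanes of a half always have the same reserved length. Case~3
below uses a version of Brubach's estimate for two balanced lanes~\cite{b1}.

\begin{theorem}\label{thm:38}
Every sequence of squares of total area at most $3/8$ is packed online into
the unit square by the modified rules.
\end{theorem}

\begin{proof}
Big squares lie within the reserved parts of the lanes, and as before they do
not overlap each other. It thus suffices to show that no load ever exceeds
$1$.

By Lemma~\ref{lem:columns}, the total weight $W$ is at most $13/32$. A narrow,
medium or large piece of width $x$ increases the sum of the four lane loads by
at most $x$, $2x$ or $4x$, respectively. In each case, its weight is at least
an eighth of this increase, and also at least $x^2$. We will use
\begin{equation}\label{eq:716}
  \frac{1-x}{2}+x^2=\frac7{16}+\Bigl(x-\frac14\Bigr)^2\ge\frac7{16}.
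\end{equation}
Suppose that $P$ is the first piece to raise a load above $1$.
\begin{enumerate}
\item \emph{$P$ is narrow, of width $x$.}
Before $P$, all four lanes had load greater than $1-x$. Hence
$W>(1-x)/2+x^2\ge7/16$.

\item \emph{$P$ is large, of side $z$.}
Some row of narrow pieces is longer than $1-z>0$. Let $x$ be the width of its
last piece. Before that piece was placed, all four lanes had load greater than
$1-z-x$. Since $z^2\ge z/2$, we get $W>(1-z-x)/2+x^2+z^2\ge7/16$.

\item \emph{$P$ is medium, of side $y$.}
Then no large square has arrived, and before $P$ both halves had load greater
than $1-y$. Consider either half at that moment, and let $\lambda$ be its
load. Let $x$ be the width of the last narrow piece in its fuller lane, with
$x=0$ if there is none. By the rule for narrow pieces, both lanes have load at
least $\lambda-x$ even without this piece. The pieces in this half therefore
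weigh at least
\[
  \frac{\lambda-x}{4}+x^2
  \;=\;\frac\lambda4-\frac1{64}+\Bigl(x-\frac18\Bigr)^2
  \;>\;\frac{1-y}{4}-\frac1{64}.
\]
Adding both halves and $P$, we get $W>(1-y)/2+y^2-1/32\ge13/32$
by~\eqref{eq:716}.
\end{enumerate}
Each case contradicts $W\le13/32$.
\end{proof}

\section{Conclusion}
With the size classes given by~\eqref{eq:rec}, all squares of side less than
$1/8$ can be traded for columns at a one-time cost of $1/32$ in area. After
that, list scheduling from two sides gives $\delta\ge11/32$, and coordinating
the two sides gives $\delta\ge3/8$. We do not know whether an equally short
argument reaches Brubach's $2/5$. To our knowledge, the exact value of
$\delta$, which lies between $2/5$ and $1/2$, is still undetermined.

\end{document}
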